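\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{properties}[theorem]{Properties}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Courant-sharp eigenvalues for convex domains, and for manifolds of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
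\maketitle

\begin{abstract}
We prove that, in the presence of convexity or of nonnegative curvature, Courant's nodal bound can be approached at a large index $k$ only in one-dimensional situations. For convex domains in $\R^d$ we locate the transition: it occurs at the least second eigenvalue of the sections perpendicular to a diameter. Above this threshold, a $k$-th Dirichlet eigenfunction has at most $\gamma k$ nodal domains, with $\gamma<1$ independent of the domain. Below it, and away from the bottom of the spectrum, it has $(1-o(1))k$ nodal domains. For manifolds of nonnegative sectional curvature, we show that $(1-o(1))k$ nodal domains force the first $k$ eigenvalues to be asymptotically those of a string. No bound on volume or injectivity radius is assumed. The proofs rest on a Pleijel theorem for arbitrary waveguides, obtained without the Faber-Krahn inequality.
\end{abstract}

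\section{Introduction}\label{S-intro}

Let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the eigenvalues of the Laplacian on a compact connected Riemannian manifold, or on a bounded domain. Denote by $\nu(u)$ the number of nodal domains of an eigenfunction $u$. If $u$ belongs to $\lambda_k$, then $\nu(u)\le k$ by Courant's theorem, and $\lambda_k$ is called \emph{Courant-sharp} when equality occurs. The equality cases are exactly the spectral minimal partitions which are nodal \cite{HHT}.

By the theorems of Pleijel \cite{Pl} and B\'erard and Meyer \cite{BM}, a given domain or closed manifold of dimension $d\ge2$ has finitely many Courant-sharp eigenvalues. They have been listed in some explicit cases, such as the square \cite{Pl}, the square torus \cite{Le}, and the equilateral torus and triangle \cite{BH1}. These lists are very short. In contrast, all the Dirichlet eigenvalues of the rectangle $]0,L[\times]0,w[$ which lie below $4\pi^2/w^2$ are Courant-sharp, and there are arbitrarily many of them when $L/w$ is large. Only one transverse mode is present at these energies, and Sturm's theorem applies.

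We show that, in two large classes of spaces, this is the only way of coming close to Courant's bound. Let $\Omega\subset\R^d$ be a bounded convex domain. Choose a diameter of $\Omega$, and put
\begin{equation}\label{E-Lambda}
\Lambda(\Omega)=\inf\{\lambda_2(\Omega\cap H)~|~H\text{ a hyperplane perpendicular to this diameter}\},
\end{equation}
where $\lambda_2(\Omega\cap H)$ is the second Dirichlet eigenvalue of the $(d-1)$-dimensional section.

\begin{theorem}\label{T-convex}
Given $d\ge2$ and $\eps\in\,]0,1[$, there exist $\gamma<1$ and $k_0$ with the following property. Let $\Omega\subset\R^d$ be any bounded convex domain, let $k\ge k_0$, and let $u$ be a Dirichlet eigenfunction associated with $\lambda_k$.
\begin{enumerate}
\item If $\lambda_k\ge(1+\eps)\Lambda(\Omega)$, then $\nu(u)\le\gamma k$. In particular, $\lambda_k$ is not Courant-sharp.
\item If $(1+\eps)\lambda_1\le\lambda_k\le(1-\eps)\Lambda(\Omega)$, then $\nu(u)\ge(1-\eps)k$.
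\end{enumerate}
\end{theorem}

For instance, a Courant-sharp eigenvalue of a convex plane domain of width $w$ satisfies $\lambda_kw^2\le4\pi^2+o(1)$ as $k\to\infty$, uniformly in the domain. Rectangles show that $4\pi^2$ is optimal.

Let $\cM_d$ be the class which consists of the closed connected $d$-manifolds with nonnegative sectional curvature, and of the convex bodies in $\R^d$ with the Neumann condition.

\begin{theorem}\label{T-manifold}
Given $d\ge2$ and $\eps>0$, there exist $\gamma<1$ and $k_0$ with the following property. Let $M\in\cM_d$, let $k\ge k_0$, and assume that an eigenfunction associated with $\lambda_k(M)$ has more than $\gamma k$ nodal domains. Then
\begin{equation}\label{E-string}
\Big|\frac{\lambda_j(M)}{\lambda_k(M)}-\frac{j^2}{k^2}\Big|\le\eps\quad\text{for all }j\le k,
\end{equation}
and $M$ is within Gromov-Hausdorff distance $\eps\diam M$ of a segment or of a circle.
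\end{theorem}

The product of a long circle with a fixed manifold shows that this situation occurs. For a fixed $M$, \eqref{E-string} contradicts Weyl's law when $\eps$ is small and $k$ is large, so that Theorem~\ref{T-manifold} is a uniform version of Pleijel's theorem.\medskip

Geometric upper bounds for Courant-sharp eigenvalues were obtained in \cite{BH2,BG,GL}, and Pleijel's theorem was extended to non-collapsed singular spaces in \cite{DFV}. These results use the Faber-Krahn inequality, which cannot detect the threshold \eqref{E-Lambda}. At energy $1$, in a strip of width slightly larger than $2\pi$, it allows $2/j_{0,1}^2\approx0.346$ nodal domains per unit length, whereas there are only about $\sqrt3/(2\pi)\approx0.276$ eigenvalues per unit length. Zhang's recent honeycomb theorem \cite{Zh}, which replaces the disk by the regular hexagon, lowers the first number by less than $3\%$. On the other side of the threshold, nodal sets were described in \cite{GJ} for the second eigenfunction of a long convex plane domain, and in \cite{FK} for eigenfunctions of fixed index in thin tubes.

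Our constants $\gamma$ and $k_0$ come from compactness arguments, and are not effective. The theorems do not list the Courant-sharp eigenvalues of small index, and they do not address the optimal constant in Pleijel's theorem \cite{Po}.\medskip

In Section~\ref{S-frame}, we state the main analytic result, Theorem~\ref{T-guide}, which concerns the products $\R^m\times Z$. It is proved in Section~\ref{S-slab} for $m\ge2$, and in Section~\ref{S-tube} for $m=1$. Theorems~\ref{T-convex} and \ref{T-manifold} are deduced in Sections~\ref{S-convex} and \ref{S-manifold}.

\section{The framework}\label{S-frame}

\subsection{Packings}

All our energy forms $Q$ are \emph{local}, in the sense that $Q(u,v)=0$ whenever $uv=0$ almost everywhere. A \emph{$\lambda$-packing} of a space $X$ is a finite family of nonzero real functions $u_i$ in the form domain, its \emph{members}, such that
$$u_iu_j=0\ \text{ a.e. for }i\ne j,\qquad Q(u_i)\le\lambda\|u_i\|^2.$$
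Let $P(X,\lambda)$ be the largest number of members of a $\lambda$-packing, and let $N(X,\lambda)$ be the number of eigenvalues which are at most $\lambda$. The restrictions of an eigenfunction to its nodal domains form a packing. Together with the min-max principle, this gives, for $u$ associated with $\lambda$,
\begin{equation}\label{E-Courant}
\nu(u)\le P(X,\lambda)\le N(X,\lambda).
\end{equation}
The second inequality holds for every $\lambda$.

\subsection{Waveguides}

A \emph{cross-section} is a finite measure space $(Z,dz)$, together with a real self-adjoint operator $A\ge0$ on $L^2(Z)$ which has compact resolvent and a local form $a$. We denote its eigenvalues by $\mu_j$, and a real orthonormal basis of eigenfunctions by $\phi_j$. We assume that $\mu_1<\mu_2$ and that $\phi_1>0$ almost everywhere. We allow $Z$ to be a point, with $\mu_1=0$ and $\mu_2=\infty$.

For $m\ge1$, the \emph{waveguide} $\R^m\times Z$ carries the operator $H=-\Delta_x+A$, with form
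$$Q(u)=\|\nabla_xu\|^2+\int a\big(u(x,\cdot)\big)\,dx.$$
Unless otherwise stated, $B\times Z$ carries the Dirichlet condition on $\partial B$. Define
\begin{equation}\label{E-densities}
\fp(\lambda)=\sup_B\frac{P(B\times Z,\lambda)}{|B|},\qquad
\fn(\lambda)=\sum_j\fn_j(\lambda),\qquad
\fn_j(\lambda)=\frac{|B^m_1|}{(2\pi)^m}(\lambda-\mu_j)_+^{m/2}.
\end{equation}
Here $B$ ranges over the boxes parallel to the axes, and $B_R^m$ is the ball of radius $R$ in $\R^m$. On $(\R/L\Z)^m\times Z$, the operator $H$ has the orthonormal eigenbasis
$$e_{\xi,j}=L^{-m/2}e^{i\xi\cdot x}\phi_j(z),\qquad\xi\in(2\pi/L)\Z^m,$$
with eigenvalues $|\xi|^2+\mu_j$. Thus $\fn$ is the limiting number of eigenvalues per unit volume.

\begin{lemma}\label{L-basic}
The following properties hold.
\begin{enumerate}
\item We have $\fp(\lambda)\le\fn(\lambda)$. For every $\eps>0$ and all large $L$, the set $]0,L[^m\times Z$ carries a $\lambda$-packing with at least $(\fp(\lambda)-\eps)L^m$ members.
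\item Let $\ell>0$. Multiplying the members of a $\lambda$-packing by suitable functions of $x$, each supported in a cube of side $\ell$, one obtains a $(\lambda+m\pi^2\ell^{-2})$-packing.
\item For $\delta>0$, we have $P(B_R^m\times Z,\lambda)\le(1+o(1))\,\fp(\lambda+\delta)\,|B^m_R|$ as $R\to\infty$, uniformly in $Z$.
\end{enumerate}
\end{lemma}

\pf (1) Fill the large cube with translates of a packed box, and apply \eqref{E-Courant} on the torus.\\
(2) We use Lieb's averaging argument \cite{Li}. If $\chi$ is the normalized first eigenfunction of a cube of side $\ell$, and $u_y=\chi(\cdot-y)u$, then
$$\int\|u_y\|^2dy=\|u\|^2,\qquad\int Q(u_y)\,dy=Q(u)+m\pi^2\ell^{-2}\|u\|^2.$$
Hence some $u_y\neq0$ has the required Rayleigh quotient.\\
(3) Apply (2) with $m\pi^2\ell^{-2}=\delta$, and cover the ball by cubes of a grid of side $\sqrt R$. Each member is supported in one of the concentric cubes of side $\sqrt R+2\ell$.\qed

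If $m=1$ and $\mu_1<\lambda\le\mu_2$, the nodal domains of $\sin(x\sqrt{\lambda-\mu_1})\,\phi_1(z)$ show that $\fp(\lambda)=\fn(\lambda)$. There is no other case of equality above $\mu_1$.

\begin{theorem}\label{T-guide}
Assume either that $m\ge2$ and $\lambda>\mu_1$, or that $m=1$ and $\lambda>\mu_2$. Then $\fp(\lambda+\delta)<\fn(\lambda)$ for some $\delta>0$.
\end{theorem}

\subsection{Strategy}

In Sections~\ref{S-slab} and \ref{S-tube}, we assume for a contradiction that
\begin{equation}\label{E-contra}
\fp(\lambda')\ge\fn(\lambda)\quad\text{for all }\lambda'>\lambda.
\end{equation}
Courant's argument applies to any quadratic form which is at most $\lambda\|\cdot\|^2$ on the span of a packing. We look for a perturbation of $H$ which hardly affects this span, but which pushes a positive density of eigenvalues above $\lambda$. When $m\ge2$, we use a potential concentrated where the members are small. When $m=1$, we use a magnetic term which couples two transverse modes.

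\section{Waveguides with at least two unbounded directions}\label{S-slab}

In this section, $m\ge2$ and $\lambda>\mu_1$. Put $d\sigma=\phi_1(z)^2\,dx\,dz$.

\subsection{Preliminaries}

\begin{lemma}\label{L-layer}
There exists $\beta>0$ with the following property. Let $u\ne0$ have bounded support in $x$ and satisfy $Q(u)\le(\lambda+1)\|u\|^2$, and let $0<\eta<1$. Then there is a set $S\subset\{u\ne0\}$ such that
$$\sigma(S)\ge\beta\eta,\qquad\int_Su^2\,dx\,dz\le(\lambda+1)\,\eta^2\|u\|^2.$$
\end{lemma}

\pf For some unit cube $C$, the restriction of $u$ to $C\times Z$ is nonzero and has Rayleigh quotient at most $\lambda+1$. The normalized functions on $C\times Z$ with this property form a compact subset of $L^2$, so their squares are uniformly integrable. The measure of $\{u\ne0\}\cap(C\times Z)$ is therefore bounded below. Since $\phi_1>0$ almost everywhere, its $\sigma$-measure is at least a constant $\beta>0$.

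On each line parallel to the $x_1$-axis, let $S$ consist of the points of $\{u\ne0\}$ to the left of which $\{u\ne0\}$ has length at most $\eta$. If $\{u\neq0\}$ has length $l$ on this line, then $S$ has length $\min(\eta,l)\ge\eta\min(1,l)$. Hence $\sigma(S)\ge\beta\eta$. On almost every line, $u$ is absolutely continuous, and $\partial_1u=0$ almost everywhere on $\{u=0\}$. By the Cauchy-Schwarz inequality, $u^2\le\eta\int|\partial_1u|^2dx_1$ on $S$. Integrating over $S$ gives the second inequality.\qed

\subsection{The potential}

Fix a small $\eta>0$, to be chosen at the end, and put
$$\alpha=\tfrac12\beta\eta\,\fn(\lambda)<1,\qquad b=(\lambda+2)\eta^2<1.$$
Below, $o(\cdot)$ and $O(\cdot)$ refer to the limit $t\to0^+$. Let $\ell=t^{-2/3}$ and $R=t^{-5/6}$, and let $L\ge t^{-2}$ be a sufficiently large multiple of $R$. By \eqref{E-contra} and Lemma~\ref{L-basic}, the set $]0,L[^m\times Z$ carries a $(\lambda+o(t))$-packing with
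\begin{equation}\label{E-many}
P\ge(\fn(\lambda)-t^2)L^m
\end{equation}
members, each of which is supported in a cube of side $\ell$.

Divide $]0,L[^m$ into cubes of side $R$. Applying $\fp\le\fn$ to boxes of thickness $2\ell$ around their faces, we see that all but $O(\ell/R)L^m=o(1)L^m$ members lie in a single $R$-cube. The number of members in an $R$-cube is at most $(\fn(\lambda)+o(1))R^m$, and its average is at least $(\fn(\lambda)-o(1))R^m$. Call a cube \emph{good} if it contains at least $\frac12\fn(\lambda)R^m$ members. Then all the cubes but a fraction $o(1)$ are good.

In a good cube $C$, the disjoint sets given by Lemma~\ref{L-layer} for its members have total $\sigma$-measure at least $\alpha R^m$. Define $V$ on $C\times Z$ as the multiple of the indicator function of their union for which
\begin{equation}\label{E-mean}
\int_{C\times Z}V\,d\sigma=\alpha R^m.
\end{equation}
Put $V=0$ on the other cubes. Then $0\le V\le1$. For small $t$, the Rayleigh quotient of $H+tV$ is at most $\lambda+bt$ on the span of the packing. Working on $(\R/L\Z)^m\times Z$, we conclude that
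\begin{equation}\label{E-CourantV}
H+tV\text{ has at least $P$ eigenvalues in }]-\infty,\lambda+bt].
\end{equation}

\subsection{Proof of Theorem~\ref{T-guide} for $m\ge2$}

Let $S_j=\{\xi\in\R^m~|~\big||\xi|^2+\mu_j-\lambda\big|\le2t\}$. The number of nonempty shells $S_j$ is bounded. Let $\Pi$ be the projection onto the span of the $e_{\xi,j}$ with $\xi\in S_j$. Write $\Pi=\Pi_1+\Pi'$, where $\Pi_1$ corresponds to $j=1$. Then
\begin{equation}\label{E-dec}
\Pi V\Pi=\alpha\Pi_1+\Pi'V\Pi'+E,\qquad E=\Pi_1(V-\alpha)\Pi_1+\Pi_1V\Pi'+\Pi'V\Pi_1.
\end{equation}

\begin{lemma}\label{L-HS}
The Hilbert-Schmidt norm of $E$ satisfies $\|E\|_{HS}^2=o(t)L^m$.
\end{lemma}

\pf Put $v_j(x)=\int_Z(V-\alpha)\phi_1\phi_j\,dz$. Since $|v_j|\le1$, the Fourier coefficients satisfy $\sum_q|\hat v_j(q)|^2\le1$. We have
$$\|E\|_{HS}^2\le2\sum_j\sum_q|\hat v_j(q)|^2\,\#\{\xi\in S_1\cap(2\pi/L)\Z^m~|~\xi+q\in S_j\}.$$
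The points counted here satisfy
\begin{equation}\label{E-slab}
\big|2\xi\cdot q+|q|^2+\mu_j-\mu_1\big|\le4t.
\end{equation}
Let $\rho=t^{7/8}$. If $|q|\ge\rho$, they lie in a slab of width $4t^{1/8}$. The shell $S_1$ has thickness $O(t)$, and radius close to $\sqrt{\lambda-\mu_1}>0$. Since $m\ge2$, a slab of width $w$ contains a fraction $O(\sqrt w)$ of a sphere of such a radius. The mesh of the lattice is $O(t^2)$, so that these terms contribute $o(t)L^m$.

If $|q|<\rho$, then \eqref{E-slab} forces $j=1$ for small $t$, and there are $O(t)L^m$ lattice points in $S_1$. It remains to show that $\sum_{|q|<\rho}|\hat v_1(q)|^2=o(1)$. Let $F$ be the part of $v_1$ with frequencies $|q|<\rho$. By \eqref{E-mean}, $v_1$ has mean zero on each good cube. We use Poincar\'e's inequality on the good cubes, and the Cauchy-Schwarz inequality on the others:
$$\|F\|^2=\langle v_1,F\rangle\le L^{m/2}\big(R\|\nabla F\|+o(1)\|F\|\big)\le L^{m/2}\big(R\rho+o(1)\big)\|F\|.$$
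Since $R\rho=t^{1/24}$, we get $\|F\|^2=o(1)L^m$, as required.\qed

The inequality $\|f+g\|^2\ge\frac12\|f\|^2-\|g\|^2$ and the bounds $0\le V\le1$ give $V\ge\frac12\Pi V\Pi-(1-\Pi)$. By Lemma~\ref{L-HS}, $E$ has $o(t)L^m$ eigenvalues less than $-b$. On the orthogonal complement of the corresponding eigenvectors, \eqref{E-dec} and $\Pi'V\Pi'\ge0$ give
$$H+tV\ge H-t(1-\Pi)+\tfrac t2(\alpha\Pi_1-b\Pi).$$
The right-hand side is diagonal. If its eigenvalue on $e_{\xi,j}$ is at most $\lambda+bt$, then $|\xi|^2+\mu_j$ is at most $\lambda+2bt$, and at most $\lambda+2bt-\alpha t/2$ when $j=1$. From \eqref{E-CourantV} we deduce
$$PL^{-m}\le\fn_1\big(\lambda+2bt-\tfrac12\alpha t\big)+\sum_{j\ge2}\fn_j(\lambda+2bt)+o(t).$$
The functions $\fn_j$ are locally Lipschitz because $m\ge2$, and $\fn_1'(\lambda)>0$. Hence
$$PL^{-m}\le\fn(\lambda)+(C\eta^2-c\eta)t+o(t),$$
with $C,c>0$ independent of $\eta$. For $\eta<c/C$, this contradicts \eqref{E-many}.\qed

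\section{Waveguides with one unbounded direction}\label{S-tube}

In this section, $m=1$ and $\lambda>\mu_2$. Let $J$ be the number of eigenvalues $\mu_j\le\lambda+2$. We write $u(x)$ for $u(x,\cdot)\in L^2(Z)$.

\subsection{Slowly varying members}

The following lemma will allow us to handle the case in which $\lambda$ is itself an eigenvalue of $A$.

\begin{lemma}\label{L-slow}
There exist $\tau,\eps,C>0$ with the following property. Consider a $\lambda'$-packing of $]0,L[\times Z$ with $P$ members, where $\lambda\le\lambda'\le\lambda+\eps$. Call a member $u$ \emph{slow} if $\|\partial_xu\|^2\le\tau\|u\|^2$, and let $P_0$ be the number of slow members. Then
$$P+P_0/J\le\fn(\lambda')L+C.$$
\end{lemma}

\pf The set $\cK=\{w~|~\|w\|=1,\ a(w)\le\lambda+2\}$ is compact in $L^2(Z)$. For $w\in\cK$, put $V_w=\min(1,w^2)$. By compactness, $\int V_w\phi_1^2$ has a positive lower bound. Since $\mu_1$ is simple, the first eigenvalue of $A+V_w$ exceeds $\mu_1$ by a uniform amount. The other eigenvalues are at least the $\mu_j$. We can therefore choose $\eps\in\,]0,1[$ and $g>0$ such that, for all $w\in\cK$, the eigenvalues $\mu_j^w$ of
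$$A_w=(1-\eps)A-\eps+V_w$$
satisfy
\begin{equation}\label{E-gain}
\frac1\pi\sum_j(\lambda+\eps-\mu_j^w)_+^{1/2}\le\fn(\lambda)-g,\qquad\mu_j^w>\lambda+\eps\ \text{ for }j>J.
\end{equation}
Put $R=(2J+2)/g$, and divide $\R$ into intervals of length $R$. At the expense of the constant $C$, we may assume that $L$ is a multiple of $R$.

If $u$ is slow, there is an interval $I$ of the subdivision on which $u\not\equiv0$ and
\begin{equation}\label{E-mark}
\int_I\big(\tau^{-1}\|\partial_xu(x)\|^2+a(u(x))\big)\,dx\le(\lambda+2)\int_I\|u(x)\|^2dx.
\end{equation}
We say that $u$ \emph{marks} $I$. If $\pi^2/(\tau R^2)>\lambda+2$, the form on the left, with Neumann conditions at the ends of $I$, has only $J$ eigenvalues up to $\lambda+2$. By \eqref{E-Courant}, at most $J$ members mark a given interval. The number $K$ of marked intervals is thus at least $P_0/J$.

Let $u$ mark $I$, and normalize it by $\int_I\|u(x)\|^2dx=R$. By \eqref{E-mark}, we have $\|u(x)-u(x')\|\le R\sqrt{\tau(\lambda+2)}$ on $I$, and $w=u(x_0)/\|u(x_0)\|$ belongs to $\cK$ for some $x_0\in I$. Hence $\|u(x)-w\|\le2R\sqrt{\tau(\lambda+2)}$ on $I$. If $v$ is another member, then $u(x)v(x)=0$. For $\tau$ small enough and almost every $x\in I$, it follows that
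$$\int_ZV_w\,v(x)^2=\int_Z\min\big(1,|w-u(x)|^2\big)\,v(x)^2\le\eps\big(a(v(x))+\|v(x)\|^2\big).$$
Here we used the uniform integrability of the functions $f^2$ with $a(f)+\|f\|^2\le1$. This fixes $\tau$. On $I\times Z$, the energy of $v$ is then at least its energy for $-\partial_x^2+A_w$.

Say that a member is \emph{counted} on an interval $I'$ if its restriction to $I'\times Z$ is nonzero and has Rayleigh quotient at most $\lambda'$. By \eqref{E-Courant} with Neumann conditions, at most $\fn(\lambda')|I'|+J$ members are counted on $I'$. On a marked interval, \eqref{E-gain} improves this bound to
$$1+(\fn(\lambda)-g)R+J=\fn(\lambda)R-J-1.$$
The interval $]0,L[$ consists of the $K$ marked intervals, and of at most $K+1$ intervals in between. Every member is counted on one of them. Therefore $P\le\fn(\lambda')L+J-K$.\qed

Let $t>0$ be small. Choose $\lambda'\in\,]\lambda,\lambda+t^2]$ such that $\fn(\lambda')\le\fn(\lambda)+t^2$. By \eqref{E-contra}, for all large $L$ there is a $\lambda'$-packing of $]0,L[\times Z$ with at least $(\fn(\lambda)-t^2)L$ members. By Lemma~\ref{L-slow}, $O(t^2)L$ of them are slow. Let $U$ be the complex span of the others. Then
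\begin{equation}\label{E-U}
\dim U\ge(\fn(\lambda)-O(t^2))L,
\end{equation}
and every $f\in U$ satisfies $Q(f)\le(\lambda+t^2)\|f\|^2$ and $\|\partial_xf\|^2\ge\tau\|f\|^2$.

\subsection{Proof of Theorem~\ref{T-guide} for $m=1$}

The link between nodal counts and magnetic perturbations was discovered on graphs by Berkolaiko \cite{Be}, see also \cite{CdV}. We combine this idea with the gap opening mechanism of Peierls \cite{Pe}.

For $\mu_j\le\lambda$, put $\kappa_j=\sqrt{\lambda-\mu_j}$, so that $\kappa_1>\kappa_2>0$. Let $h=\operatorname{sign}\phi_2$ and $h_{ij}=\int h\phi_i\phi_j$. Then $h_{12}>0$. Keeping $h$ fixed and changing the basis of the eigenspace of $\mu_2$, we may assume in addition that $h_{1j}=0$ for all $j>2$ with $\mu_j=\mu_2$.

Let $q>0$, let $L$ be a large multiple of $2\pi/q$, and define on $(\R/L\Z)\times Z$ the Hermitian form
$$\cJ(f)=2\iint h(z)\cos(qx)\operatorname{Im}(\bar f\,\partial_xf)\,dx\,dz.$$
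Its only nonzero matrix entries join $e_{\xi,i}$ and $e_{\xi-q,j}$, and they are equal to $h_{ij}(\xi-q/2)$. If $f=\sum c_iu_i\in U$, then $\bar f\partial_xf=\sum|c_i|^2u_i\partial_xu_i$ is real. Hence $\cJ$ vanishes on $U$. For a constant $K$ chosen below, put $s=(K+1)t^2/\tau$. The form
$$F(f)=Q(f)-\lambda\|f\|^2+t\cJ(f)-s\|\partial_xf\|^2+Kt^2\|f\|^2$$
is then nonpositive on $U$. We take
$$\kappa_j'=\frac{\kappa_j}{\sqrt{1-s}},\qquad q=\kappa_1'+\kappa_2'-\theta t,\qquad\theta=\frac{h_{12}(\kappa_1-\kappa_2)}{10\sqrt\lambda},$$
and we bound from above the dimension of a subspace on which $F\le0$.

Fix $r>0$, small with respect to the nonzero differences between the numbers $\pm\kappa_i\pm\kappa_j$. Let $\Pi$ be the projection onto the span of the $e_{\xi,j}$ with $\mu_j\le\lambda$ and $\big||\xi|-\kappa_j\big|\le r$. Write $f'=\Pi f$ and $f''=f-f'$. We have $\|\partial_xf'\|\le C\|f'\|$, and $|H-\lambda|\ge c(1+H)$ on the kernel of $\Pi$. Furthermore, $|\cJ(f,g)|\le\|f\|\|\partial_xg\|+\|\partial_xf\|\|g\|$. We can therefore fix $K$, independent of $t$, $q$ and $L$, such that for small $t$
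$$2t|\cJ(f',f'')|+t|\cJ(f'')|+s\|\partial_xf''\|^2\le Kt^2\|f'\|^2+\tfrac12\langle|H-\lambda|f'',f''\rangle.$$
It follows that $F\ge G$, where
$$G(f)=Q(f')-\lambda\|f'\|^2+t\cJ(f')-s\|\partial_xf'\|^2+\big\langle(H-\lambda-\tfrac12|H-\lambda|)f'',f''\big\rangle.$$
The diagonal entry of $G$ at $e_{\xi,j}$ can be nonpositive only if $\mu_j\le\lambda$ and $|\xi|\le\kappa_j'$. The number of nonpositive diagonal entries is thus at most
\begin{equation}\label{E-diag}
(1-s)^{-1/2}\,\fn(\lambda)L+J.
\end{equation}

By the choice of $r$, an off-diagonal entry of $G$ requires $\kappa_i+\kappa_j=\kappa_1+\kappa_2$, that is, $\{\kappa_i,\kappa_j\}=\{\kappa_1,\kappa_2\}$. By the choice of the basis, the matrix of $G$ splits into blocks of size $1$ or $2$. The blocks of size $2$ correspond to pairs $(e_{\xi,1},e_{\xi-q,2})$ with $\xi$ close to $\kappa_1$, and to the complex conjugate pairs.

Write $\xi=\kappa_1'-y$, so that $|\xi-q|=\kappa_2'+y-\theta t$. The first diagonal entry of the block is nonpositive exactly when $y\ge0$, and the second one exactly when $y\le\theta t$. There are two cases.
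\begin{itemize}
\item If $y\notin[0,\theta t]$, exactly one diagonal entry is nonpositive, and the block has at most one nonpositive eigenvalue.
\item If $y\in[0,\theta t]$, both diagonal entries lie in $[-3\sqrt\lambda\,\theta t,0]$. For small $t$, the off-diagonal entry is at least $\frac13th_{12}(\kappa_1-\kappa_2)>3\sqrt\lambda\,\theta t$ in absolute value. The determinant is negative, so that the block has two nonpositive diagonal entries but only one nonpositive eigenvalue.
\end{itemize}
The second case occurs for at least $\theta tL/\pi-2$ blocks. With \eqref{E-diag}, this gives
$$\dim U\le\Big(\fn(\lambda)-\frac{\theta t}\pi+O(t^2)\Big)L+J+2.$$
For $t$ small and $L$ large, this contradicts \eqref{E-U}.\qed

\section{Convex domains}\label{S-convex}

\subsection{Preliminaries}

Both parts of Theorem~\ref{T-convex} are proved by contradiction. After scaling, we are given convex domains $\Omega_n$ and eigenfunctions $u_n$, with $\lambda_{k_n}(\Omega_n)=1$ and $k_n\to\infty$. We pass to subsequences without further notice.

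Let the chosen diameter be the segment $[0,a_1]$ of the first axis. Choose the other axes parallel to those of the John ellipsoid of the projection of $\Omega_n$ onto $\{x_1=0\}$, and let $a_2\ge\dots\ge a_d$ be its semi-axes. These numbers depend on $n$. We have $a_1\to\infty$ because $k_n\to\infty$, and $a_d$ is bounded below because $\lambda_1(\Omega_n)\le1$. We may assume that $a_1,\dots,a_m\to\infty$ and that the other $a_i$ converge.

Divide the first $m$ coordinates by $a_1,\dots,a_m$. The resulting domains converge to a convex body $K\subset\R^m\times\R^{d-m}$ with nonempty interior. Let $\Sigma$ be the projection of its interior onto $\R^m$. For $s\in\Sigma$, the open fiber $\omega_s$, with its Dirichlet Laplacian, is a cross-section (a point if $m=d$). We write $\fp(\omega,E)$ and $\fn(\omega,E)$ for the quantities \eqref{E-densities} of $\R^m\times\omega$. Put
$$W_n=a_1\cdots a_m,\qquad\cN(E)=\int_\Sigma\fn(\omega_s,E)\,ds.$$

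Consider a grid of cubes $C\subset\R^m$ of side $h$, and let $C_n$ be the box obtained by stretching $C$ by the factors $a_1,\dots,a_m$. Let $\omega_C^+$ be the open $h$-neighborhood of the union of the fibers of $K$ over the concentric cube $3C$. Let $\omega_C^-$ be the set of points $z$ such that $C\times\{z\}$ is at distance more than $h$ from the complement of $K$. For large $n$,
\begin{equation}\label{E-sandwich}
C_n\times\omega_C^-\subset\Omega_n,\qquad\Omega_n\cap(2C_n\times\R^{d-m})\subset2C_n\times\omega_C^+.
\end{equation}
If $s\in C\cap\Sigma$ and $h\to0$, the convex sets $\omega_C^\pm$ converge to $\omega_s$, and so do their eigenvalues. Dirichlet-Neumann bracketing along the faces of the $C_n$, followed by dominated convergence as $h\to0$, shows that $N(\Omega_n,E)/W_n\to\cN(E)$. Since $\cN$ is continuous,
\begin{equation}\label{E-Weyl}
k_n/W_n\longrightarrow\cN(1).
\end{equation}

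\begin{lemma}\label{L-fiber}
Assume that each $\Omega_n$ has a fiber over $\R^m$ whose $j$-th eigenvalue is at most $E$, where $E<1$. Then $\mu_j(\omega_{s_0})<1$ for some $s_0\in\Sigma$.
\end{lemma}

\pf The rescaled base points of these fibers converge to some $s_*\in\overline\Sigma$. The fibers eventually lie in any neighborhood of the closed fiber $K_{s_*}$. Hence $K_{s_*}$ has nonempty interior, and $j$-th eigenvalue at most $E$. For $s\in\Sigma$, the fiber over $s_0=(1-\eta)s_*+\eta s$ contains a translate of $(1-\eta)K_{s_*}$. Take $\eta>0$ small.\qed

\subsection{Above the threshold}

We prove Theorem~\ref{T-convex}(1). Assume that $(1+\eps)\Lambda(\Omega_n)\le1$ and $\nu(u_n)/k_n\to1$. Some section $\Omega_n\cap\{x_1=\text{const}\}$ has second eigenvalue at most $E=(1+\eps/2)^{-1}$. If $m=1$, this section is a fiber. If $m\ge2$, Fubini's theorem shows that it contains a fiber with first eigenvalue at most $E$. By Lemma~\ref{L-fiber}, Theorem~\ref{T-guide} applies at $\lambda=1$ to some $\R^m\times\omega_{s_0}$. There exist $\rho>1$ and $c>0$ such that
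$$\fp(\omega_{s_0},\rho^4)\le\fn(\omega_{s_0},1)-2c.$$
Let $\omega^*$ be the dilate of $\omega_{s_0}$ with ratio $\rho$ about one of its points. By scaling, we have $\fp(\omega^*,\rho^2)\le\fp(\omega_{s_0},\rho^4)$. Choose a ball $B\subset\Sigma$ around $s_0$, so small that $\fn(\omega_s,1)\ge\fn(\omega_{s_0},1)-c$ on $B$, and that $\omega_C^+\subset\omega^*$ whenever $C$ meets $B$ and $h$ is small.

Let $0<\delta\le\rho^2-1$. By Lemma~\ref{L-basic}(2), the nodal domains of $u_n$ yield a $(1+\delta)$-packing whose members are supported over cubes of fixed side. By \eqref{E-sandwich}, those which meet $C_n\times\R^{d-m}$ lie in the product of $\omega_C^+$ with a box of volume $(1+o(1))h^mW_n$. Hence
$$\limsup_n\frac{\nu(u_n)}{W_n}\le\sum_Ch^m\,\fp(\omega_C^+,1+\delta).$$
We bound $\fp(\omega_C^+,1+\delta)$ by $\fn(\omega_{s_0},1)-2c$ when $C$ meets $B$, and by $\fn(\omega_C^+,1+\delta)$ otherwise. Letting $h\to0$ and then $\delta\to0$, we obtain $\limsup\nu(u_n)/W_n\le\cN(1)-c|B|$. This contradicts \eqref{E-Weyl}.\qed

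\subsection{Below the threshold}

We prove Theorem~\ref{T-convex}(2). Assume that $(1+\eps)\lambda_1(\Omega_n)\le1\le(1-\eps)\Lambda(\Omega_n)$, and that $\nu(u_n)<(1-\eps)k_n$. By Fubini's theorem and Lemma~\ref{L-fiber}, $\mu_1(\omega_{s_0})<1$ for some $s_0$, so that $\cN(1)>0$. If $m\ge2$, then by \eqref{E-sandwich} some section of $\Omega_n$ would have second eigenvalue less than $1$. Hence $m=1$. We write $(x,z)\in\R\times\R^{d-1}$. The sections of the $\Omega_n$ lie in a fixed ball, and their second eigenvalues exceed $1+\eps$.

The next lemma is a version of a theorem of Rellich \cite{Re}.

\begin{lemma}\label{L-Rellich}
Let $X\subset\{x>x_0\}$ be open, with $X+(t,0)\subset X$ for all $t\ge0$. If $v\in H^1_0(X)$ is real and $-\Delta v=v$ in $X$, then $v=0$.
\end{lemma}

\pf Testing the equation with $v(x-t,z)$ gives $\int(|\xi|^2-1)|\hat v(\xi)|^2\cos(t\xi_1)\,d\xi=0$ for all $t\ge0$. The even function $\xi_1\mapsto\int(|\xi|^2-1)|\hat v|^2d\xi_2\cdots d\xi_d$ therefore vanishes, so that $\hat v=0$ for $|\xi_1|>1$. Thus $v$ is analytic in $x$, and it vanishes for $x<x_0$.\qed

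\begin{lemma}\label{L-cos}
Let $s\in\Sigma$ satisfy $\mu_1(\omega_s)=1-\kappa^2$ with $\kappa>0$, and let $x_n/a_1\to s$. Along a subsequence, suitable multiples of $u_n(x_n+x,z)$ converge locally uniformly to a function $\cos(\kappa x+\vartheta)\,\phi_1(z)$ on $\R\times\omega_s$. All the functions are extended by zero.
\end{lemma}

\pf Put $f_n(x)=\int u_n^2\,dz$ and $F_n(y)=\int_y^{y+1}f_n$. Fix $0<\alpha<\sqrt\eps$. Let $y_n$ maximize $F_n(y)e^{-2\alpha|y-x_n|}$, and normalize $u_n$ by $F_n(y_n)=1$. Then
\begin{equation}\label{E-growth}
F_n(y_n+y)\le e^{2\alpha(|y_n+y-x_n|-|y_n-x_n|)}\le e^{2\alpha|y|}.
\end{equation}
By Caccioppoli's inequality, a subsequence of $u_n(y_n+x,z)$ converges in $L^2_{loc}$ to some $v\ne0$. The translated domains converge locally to a convex domain $X$ with bounded sections, in which $v$ solves $-\Delta v=v$ with the Dirichlet condition.

If $X$ is a cylinder $\R\times\omega$, write $v=\sum v_j(x)\phi_j(z)$, where $v_j''=(\mu_j-1)v_j$. For $j\ge2$, we have $\mu_j-1\ge\eps>\alpha^2$, so that $v_j=0$ by \eqref{E-growth}. If $y_n-x_n$ is bounded, then $X=\R\times\omega_s$, and this proves the lemma. The convergence is locally uniform by the H\"older estimates in uniformly Lipschitz domains.

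Assume now that $y_n-x_n\to-\infty$, the other case being symmetric. Then $X+(t,0)\subset X$ for $t\ge0$, and \eqref{E-growth} gives
$$\int_y^{y+1}\!\!\int v^2\,dz\,dx\le e^{-2\alpha y}\quad\text{for all }y\in\R.$$
If $X$ is bounded on the left, then $v\in H_0^1(X)$, which contradicts Lemma~\ref{L-Rellich}. Otherwise $X$ is a cylinder, $v_1$ is a decreasing exponential up to sign, and $\mu_1(\omega)>1$. The first eigenvalue of the sections of $\Omega_n$ is a convex function of $x$ \cite{BL}. For large $n$, it is less than $1$ at $x_n$ and larger than $1$ at $y_n+3$, hence larger than $1$ for all $x\le y_n+3$. On this half-line, in the sense of distributions,
$$f_n''=2\int(|\nabla u_n|^2-u_n^2)\,dz\ge0.$$
Since $f_n$ vanishes near $-\infty$, it is nondecreasing there. This contradicts the strict decrease of $v_1^2$.\qed

In the situation of Lemma~\ref{L-cos}, let $\cos(\kappa x_*+\vartheta)=1$. We claim that, for large $n$, the normalized function $u_n$ is positive on the \emph{whole} section $\{x=x_n+x_*\}$. Indeed, $w_n=e^tu_n(x_n+x,z)$ is harmonic in the variables $(x,z,t)$. Consider it on the part of its domain where $|x-x_*|<1$ and $|t|<1$. There $w_n\ge-\eta_n$, with $\eta_n\to0$. Let $g_n$ be the harmonic measure of the part of the boundary where $|x-x_*|=1$ or $|t|=1$. The functions $w_n+\eta_ng_n$ and $g_n$ are nonnegative, and vanish on the rest of the boundary. The first one is bounded below at a fixed interior point. By the boundary and interior Harnack inequalities in uniformly Lipschitz domains \cite[Chapter~11]{CS}, we have $w_n+\eta_ng_n\ge cg_n$ on $\{x=x_*,\,t=0\}$, with $c>0$ independent of $n$. The claim follows. In the same way, $u_n$ is negative on the sections where the cosine equals $-1$.

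Fix $R$, and divide the $x$-axis into intervals of length $R$. For $s\in\Sigma$, let $r_n(s)$ be the largest number of sections, over the interval which contains $a_1s$, on which $u_n$ does not vanish and has alternating signs. The preceding argument applies to every subsequence. Therefore
$$\liminf_nr_n(s)\ge R\,\fn(\omega_s,1)-2,$$
this inequality being trivial when $\mu_1(\omega_s)\ge1$. Each section separates $\Omega_n$, so that the sections of an alternating sequence lie in distinct nodal domains. When we concatenate these sequences, we lose at most one section per interval. Fatou's lemma gives $\liminf\nu(u_n)/a_1\ge\cN(1)-3/R$. Since $R$ is arbitrary, \eqref{E-Weyl} gives $\liminf\nu(u_n)/k_n\ge1$, a contradiction.\qed

\section{Manifolds of nonnegative curvature}\label{S-manifold}

\subsection{Preliminaries}

For $M\in\cM_d$ and $x\in M$, consider the pointed space $(M,x)$, with the volume measure normalized to give mass $1$ to the ball $B(x,1)$. Let $\cX$ be the closure of this family in the pointed measured Gromov-Hausdorff topology. It is compact and metrizable. Its elements are $\mathrm{RCD}(0,d)$ spaces, and are doubling with a constant which depends only on $d$. They have nonnegative curvature in the sense of Alexandrov: the comparison angle $\tilde\measuredangle\,yxz$ does not decrease when $y$ and $z$ move towards $x$ along minimizing segments \cite{BGP}. We use the following known results.

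\begin{properties}\label{P-RCD}
The elements of $\cX$ carry a canonical local energy form, with the following properties.
\begin{enumerate}
\item \emph{\cite{Gi,AGS}} Each $X\in\cX$ splits as a metric measure space, $X=\R^m\times Z$, where $m\ge0$ and $Z$ contains no line. The energy form is the product form. If $Z$ is compact, it is a cross-section in the sense of Section~\ref{S-frame}, with $\mu_1=0$ and $\phi_1$ constant.
\item \emph{\cite{GMS,AH}} Let $(X_n,x_n)\to(X,x)$. A sequence of functions which is bounded in $H^1$ and supported in the balls $B(x_n,R)$ has a subsequence which converges strongly in $L^2$, and the energy is lower semicontinuous along it. Every $H^1$ function with compact support in $B(x,R)$ is a strong $H^1$ limit of functions with compact support in $B(x_n,R)$.
\item \emph{\cite{AHT}} For $t>0$, the diagonal value $p_t(x,x)$ of the heat kernel is a continuous function of $(X,x)\in\cX$.
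\end{enumerate}
\end{properties}

Write $p_t(x,x)=\int e^{-tE}\,de_{X,x}(E)$, with $e_{X,x}$ nondecreasing, right-continuous, and zero for $E<0$. By Property~(3) and the continuity theorem for Laplace transforms, the function $(X,x)\mapsto e_{X,x}(E)$ is bounded on $\cX$, and continuous at each $(X,x)$ for which $e_{X,x}$ has no jump at $E$. For a waveguide $X=\R^m\times Z$ with $x=(0,z)$, we have
\begin{equation}\label{E-ldos}
e_{X,x}(E)=c_{X,x}\sum_j\phi_j(z)^2(E-\mu_j)_+^{m/2},\qquad c_{X,x}>0.
\end{equation}
On $M\in\cM_d$, define the measure $d\varpi=dx/|B(x,1)|$. Then
\begin{equation}\label{E-trace}
N(M,E)=\int_Me_{M,x}(E)\,d\varpi(x),\qquad2^{-d}\le\varpi(B(x,1))\le2^d.
\end{equation}

For an integer $r\ge1$, call a point $x$ an \emph{$r$-tip} if there are no points $y,z$ with $|xy|=|xz|=r$ and $|yz|\ge2r-1/r$. In a factor $Z$ without lines, every point is an $r$-tip for some $r$. The next lemma adapts an argument of Gromov \cite{Gr}.

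\begin{lemma}\label{L-tips}
If $\R^m\times Z\in\cX$, the $r$-tips of $Z$ can be covered by $C(d,r)$ unit balls.
\end{lemma}

\pf By the doubling property, it suffices to bound the cardinality of a finite $r$-separated set $T$ of $r$-tips. Choose $\alpha\in\,]0,\pi/2[$ with $2r\cos\alpha\ge2r-1/r$.

Let $o,x,z\in T$ be distinct, with $|oz|\ge2|ox|$. Then $\tilde\measuredangle\,xoz>\alpha$. Otherwise, since $|xz|\ge|ox|$, the comparison angle at $z$ would also be at most $\alpha$, and the one at $x$ at least $\pi-2\alpha$. The points at distance $r$ from $x$ on segments $xo$ and $xz$ would then show that $x$ is not an $r$-tip. It follows that the points at distance $r$ from $o$ on segments $ox$ and $oz$ are more than $2r\sin(\alpha/2)$ apart. By the doubling property, the distances from any $o\in T$ to the other points of $T$ meet at most $K=K(d,r)$ dyadic intervals $[2^i,2^{i+1}[$.

A set with this property has at most $C_d^K$ points. Indeed, if its diameter is $D>0$, divide it into at most $C_d$ parts of diameter less than $D/4$. Each point is at distance at least $D/2$ from another one. Hence each part has the same property with $K-1$ in place of $K$, and we conclude by induction.\qed

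\subsection{Typical points}

Assume that Theorem~\ref{T-manifold} fails. After scaling, we have spaces $M_n\in\cM_d$ which violate its conclusion, and eigenfunctions $u_n$ such that
$$\lambda_{k_n}(M_n)=1,\qquad k_n\to\infty,\qquad\liminf\nu(u_n)/k_n\ge1.$$
Put $W_n=\varpi(M_n)$. By \eqref{E-trace}, $W_n\to\infty$ and $\diam M_n\to\infty$. In the manner of \cite{BS}, choose $x\in M_n$ at random with law $\varpi/W_n$. Along a subsequence, the law of $(M_n,x)$ converges weakly to a probability measure $\bP$ on $\cX$, which is carried by the noncompact spaces.

\begin{proposition}\label{P-typical}
$\bP$-almost every space is a waveguide $\R^m\times Z$, with $m\ge1$ and $Z$ compact.
\end{proposition}

\pf The Euclidean factor through a point is the union of the lines through this point, so that $(X,x)$ determines $m$ and the pointed factor $(Z,z)$. If the proposition fails, there exist $m\ge0$, $r$, and a compact set $\cK\subset\cX$ with $\bP(\cK)>0$, which consists of spaces $\R^m\times Z$ in which $Z$ is noncompact and without lines, and $z$ is an $r$-tip. Let $T_n$ be the set of $x\in M_n$ such that $(M_n,x)$ is at distance less than $\eta_n$ from $\cK$. If $\eta_n\to0$ slowly enough, then $\varpi(T_n)\ge\frac12\bP(\cK)W_n$ for large $n$.

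Fix $R\ge10$. We claim that, for large $n$ and all $x\in T_n$,
$$\varpi\big(T_n\cap B(x,2R)\big)\le CR^m,\qquad\varpi\big(B(x,R)\big)\ge cR^{m+1},$$
where $C,c>0$ do not depend on $R$. It suffices to check this along a sequence $x_n\in T_n$ with $(M_n,x_n)\to\R^m\times Z\in\cK$. Any limit of points of $T_n$ projects to an $r$-tip of $Z$. The first bound therefore follows from Lemma~\ref{L-tips} and \eqref{E-trace}. The second one holds because $Z$ contains a ray.

A maximal family of disjoint balls $B(x,R)$ with $x\in T_n$ now gives $\varpi(T_n)\le CW_n/(cR)$. This is a contradiction for large $R$.\qed

By Proposition~\ref{P-typical}, \eqref{E-ldos} and \eqref{E-trace},
\begin{equation}\label{E-IDS}
\frac{N(M_n,E)}{W_n}\longrightarrow\cN(E):=\int e_{X,x}(E)\,d\bP.
\end{equation}
The function $\cN$ is continuous, and positive for $E>0$. In particular, $k_n/W_n\to\cN(1)$.

\begin{proposition}\label{P-single}
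$\bP$-almost surely, $m=1$ and $\mu_2(Z)\ge1$.
\end{proposition}

\pf Otherwise, Theorem~\ref{T-guide} applies at $\lambda=1$ with positive probability. By countable subadditivity, there exist $m$, positive numbers $D,c,\delta_0$, and a set $\cK$ of outer measure $p_0>0$, which consists of waveguides $\R^m\times Z$ such that
$$\diam Z\le D,\qquad\#\{j~|~\mu_j\le1\}\le D,\qquad\fp(1+2\delta_0)\le\fn(1)-3c.$$

Let $0<\delta\le\delta_0$. By the doubling property, there is a number $\ell=\ell(d,\delta)$ such that each $M_n$ has a Lipschitz partition of unity $\sum\chi_i^2=1$, with $\sum|\nabla\chi_i|^2\le\delta$ and with supports of diameter at most $\ell$. We have $\sum_iQ(\chi_iv)\le Q(v)+\delta\|v\|^2$. The nodal domains of $u_n$ thus yield a $(1+\delta)$-packing with $\nu(u_n)$ members, whose supports have diameter at most $\ell$.

Choose $R$ large. By Weyl's law for Euclidean balls and by Lemma~\ref{L-basic}(3), the following holds for all the waveguides in $\cK$. The set $B^m_{R-D-1}\times Z$ has at least $(\fn(1)-c)|B_R^m|$ eigenvalues less than $1$, and
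$$P(B^m_{R+2\ell+1}\times Z,1+\delta)\le(\fn(1)-2c)|B_R^m|.$$
Strong $L^2$ limits of normalized packings are packings. By Properties~\ref{P-RCD}(2), there is therefore an open neighborhood of $\cK$ in which every $(M,x)$ satisfies
\begin{equation}\label{E-good}
N\big(B(x,R),1\big)-P\big(B(x,R+2\ell),1+\delta\big)\ge c|B_R^m|,\qquad\varpi\big(B(x,2R)\big)\le C|B_R^m|.
\end{equation}
Here the metric balls carry the Dirichlet condition on their boundary in $M$, and $C$ depends only on $d$ and $D$.

For large $n$, the points of $M_n$ which satisfy \eqref{E-good} include a set of $\varpi$-measure at least $p_0W_n/2$. A maximal family of disjoint balls $B(x_i,R)$ centered at such points has at least $p_0W_n/(2C|B_R^m|)$ elements. Remove from the packing the members whose support meets the closure of one of these balls. Each of them is supported in the corresponding ball $B(x_i,R+2\ell)$. In their place, add the Dirichlet eigenfunctions of the balls $B(x_i,R)$ with eigenvalue at most $1$. The resulting functions are orthogonal, both in $L^2$ and for the energy. By the min-max principle and \eqref{E-good},
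$$N(M_n,1+\delta)\ge\nu(u_n)+\frac{cp_0}{2C}\,W_n.$$
By \eqref{E-IDS}, we get $\cN(1+\delta)\ge\cN(1)+cp_0/(2C)$. The last constant does not depend on $\delta$, which contradicts the continuity of $\cN$.\qed

\subsection{Proof of Theorem~\ref{T-manifold}}

By Proposition~\ref{P-single} and \eqref{E-ldos}, we have $\cN(E)=\sqrt E\,\cN(1)$ for $0\le E\le1$. The monotone functions $N(M_n,E)/k_n$ therefore converge to $\sqrt E$, uniformly on $[0,1]$. It follows that
$$\max_{j\le k_n}\big|\lambda_j(M_n)-j^2/k_n^2\big|\longrightarrow0.$$

By Proposition~\ref{P-single} again, we can choose $x_n$ such that $(M_n,x_n)\to\R\times Z$, with $Z$ compact. Put $D_n=\diam M_n$. Let $0<\eta<1$ and $R=(1+4\diam Z)/\eta$. Given an $\eta D_n$-separated set in $M_n$, contract it with ratio $R/D_n$ along minimizing segments issued from $x_n$. By the monotonicity of comparison angles, we obtain an $\eta R$-separated set in the closed ball of radius $R$ about $x_n$. For large $n$, such a set has at most $5/\eta$ points. Any limit of the rescaled spaces $M_n/D_n$ is thus a compact Alexandrov space of diameter $1$ and of dimension at most $1$, that is, a segment or a circle \cite{BGP}.

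Hence $M_n$ satisfies the conclusion of the theorem for large $n$, a contradiction.\qed

\noindent\textbf{Remark}. In the proofs of Theorem~\ref{T-convex}(1) and Theorem~\ref{T-manifold}, the nodal domains were used only as a packing. These statements therefore hold with $\nu(u)$ replaced by $P(\cdot,\lambda_k)$. For instance, under the assumptions of Theorem~\ref{T-convex}(1), every family of more than $\gamma k$ disjoint open subsets of $\Omega$ contains one whose first Dirichlet eigenvalue exceeds $\lambda_k(\Omega)$.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds. Ann. Probab. 43 (2015).

\bibitem{AH} L.~Ambrosio and S.~Honda. Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces. Nonlinear Anal. 177 (2018).

\bibitem{AHT} L.~Ambrosio, S.~Honda and D.~Tewodrose. Short-time behavior of the heat kernel and Weyl's law on $\mathrm{RCD}^*(K,N)$ spaces. Ann. Global Anal. Geom. 53 (2018).

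\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional limits of finite planar graphs. Electron. J. Probab. 6 (2001).

\bibitem{BH1} P.~B\'erard and B.~Helffer. Courant-sharp eigenvalues for the equilateral torus, and for the equilateral triangle. Lett. Math. Phys. 106 (2016). arXiv:1503.00117.

\bibitem{BH2} P.~B\'erard and B.~Helffer. The weak Pleijel theorem with geometric control. J. Spectr. Theory 6 (2016).

\bibitem{BM} P.~B\'erard and D.~Meyer. In\'egalit\'es isop\'erim\'etriques et applications. Ann. Sci. \'Ec. Norm. Sup\'er. 15 (1982).

\bibitem{BG} M.~van den Berg and K.~Gittins. On the number of Courant-sharp Dirichlet eigenvalues. J. Spectr. Theory 6 (2016).

\bibitem{Be} G.~Berkolaiko. Nodal count of graph eigenfunctions via magnetic perturbation. Anal. PDE 6 (2013).

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems. J. Funct. Anal. 22 (1976).

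\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman. A.~D. Alexandrov spaces with curvature bounded below. Russian Math. Surveys 47 (1992).

\bibitem{CS} L.~Caffarelli and S.~Salsa. A geometric approach to free boundary problems. Amer. Math. Soc., 2005.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Magnetic interpretation of the nodal defect on graphs. Anal. PDE 6 (2013).

\bibitem{DFV} N.~De Ponti, S.~Farinelli and I.~Y. Violo. Pleijel nodal domain theorem in non-smooth setting. Trans. Amer. Math. Soc. Ser. B 11 (2024).

\bibitem{FK} P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k. Location of the nodal set for thin curved tubes. Indiana Univ. Math. J. 57 (2008).

\bibitem{Gi} N.~Gigli. The splitting theorem in non-smooth context. arXiv:1302.5555.

\bibitem{GMS} N.~Gigli, A.~Mondino and G.~Savar\'e. Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows. Proc. Lond. Math. Soc. 111 (2015).

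\bibitem{GL} K.~Gittins and C.~L\'ena. Upper bounds for Courant-sharp Neumann and Robin eigenvalues. Bull. Soc. Math. France 148 (2020).

\bibitem{GJ} D.~Grieser and D.~Jerison. Asymptotics of the first nodal line of a convex domain. Invent. Math. 125 (1996).

\bibitem{Gr} M.~Gromov. Curvature, diameter and Betti numbers. Comment. Math. Helv. 56 (1981).

\bibitem{HHT} B.~Helffer, T.~Hoffmann-Ostenhof and S.~Terracini. Nodal domains and spectral minimal partitions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{Le} C.~L\'ena. Courant-sharp eigenvalues of a two-dimensional torus. C. R. Math. Acad. Sci. Paris 353 (2015).

\bibitem{Li} E.~H. Lieb. On the lowest eigenvalue of the Laplacian for the intersection of two domains. Invent. Math. 74 (1983).

\bibitem{Pe} R.~E. Peierls. Quantum theory of solids. Clarendon Press, 1955.

\bibitem{Pl} \AA.~Pleijel. Remarks on Courant's nodal line theorem. Comm. Pure Appl. Math. 9 (1956).

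\bibitem{Po} I.~Polterovich. Pleijel's nodal domain theorem for free membranes. Proc. Amer. Math. Soc. 137 (2009).

\bibitem{Re} F.~Rellich. Das Eigenwertproblem von $\Delta u+\lambda u=0$ in Halbr\"ohren. In: Studies and essays presented to R.~Courant, Interscience, 1948.

\bibitem{Zh} Y.~Zhang. The honeycomb conjecture for minimax spectral partitions. arXiv:2612.25114.

\end{thebibliography}
\end{document}
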